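# Collective excitations of atomic Bose–Einstein condensates at finite amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Bogoliubov linear response describes finite-amplitude oscillations of a repulsive Gross–Pitaevskii condensate in any three-dimensional harmonic trap. At relative amplitude $\epsilon$, each low-lying mode follows the linear prediction with error at most $C\epsilon^{2-\eta}(1+t)$ for every $\eta>0$. The constant does not depend on the number of atoms. A second-harmonic resonance shows that the resulting time scale is optimal up to the factor $\epsilon^{\eta}$.

---

Measurements of the collective modes of trapped condensates [1] provided an early quantitative test of mean-field theory. Edwards *et al.* [2] computed the frequencies from the linearized Gross–Pitaevskii (GP) equation, and Stringari [3] found their hydrodynamic limit. An observed oscillation has finite amplitude, however, and the comparison in Ref. [2] required an extrapolation to zero drive. Linearization is most doubtful at the surface, where the wave function falls off over a layer of relative thickness $N_0^{-4/15}$ [4]. At any fixed amplitude, a large enough condensate moves by many times this thickness. Finite-amplitude effects have been studied numerically and perturbatively [5,6] and observed [7]. Rigorous work has derived the Bogoliubov spectrum from the many-body Hamiltonian [8] and justified the linear wave approximation for smooth perturbations of a uniform gas [9]. We know of no error bound for the response of a trapped condensate that is uniform in the atom number $N_0$.

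In this paper we obtain such a bound. It holds from the ideal gas to the Thomas–Fermi limit, and it requires only that the excitation energy be small. The state may contain vortices, and its surface may move by far more than the thickness of the layer.

Let the trap frequencies be $\omega_1\le\omega_2\le\omega_3$ and the scattering length be $a\ge0$. We measure energy in units of the chemical potential $\mu$, time in units of $1/\omega_1$, and length in units of $R_0=(\mu/m\omega_1^2)^{1/2}$. The driven GP equation is

$$ih\,\partial_t\Psi=\left[-\tfrac{h^2}{2}\Delta+y+f(x,t)+g\rho\right]\Psi,\qquad \rho=|\Psi|^2,\qquad \int\rho=1. \tag{1}$$

Here $y=V-1$, $V=\frac12\sum\kappa_ix_i^2$, $\kappa_i=(\omega_i/\omega_1)^2$, $h=\hbar\omega_1/\mu\le2/3$, and $g=4\pi\hbar^2aN_0/m\mu R_0^3$. The trap of Ref. [2] has $\kappa=(1,1,8)$, and $N_0a\to\infty$ corresponds to $h\to0$. The drive $f$ is smooth, with spatial derivatives of order two and higher bounded locally uniformly in time. Finite-energy solutions are then global [10].

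The ground state $\psi=e^{-w}$ is unique, smooth and positive, and $w$ is convex (Ref. [11], Theorem 2.1 and Proposition 2.2). With $\rho_0=\psi^2$, $n=g\rho_0$ and $U=y+n$, it satisfies

$$L_-\psi=0,\qquad L_-=-\tfrac{h^2}{2}\Delta+U\ge0. \tag{2}$$

Write $\langle G\rangle=\int\rho_0G$, and define $A=-\frac12\Delta+\nabla w\cdot\nabla$ and $B=h^2A+2n$. Then $\langle G_1AG_2\rangle=\frac12\langle\nabla G_1\cdot\nabla G_2\rangle$. The normal-mode equations of Ref. [2], with $u-v\propto\psi\phi_j$ and $u+v\propto\psi\sigma_j$, become

$$A\phi_j=\sigma_j,\qquad B\sigma_j=\lambda_j\phi_j,\qquad \langle\nabla\phi_j\cdot\nabla\phi_k\rangle=\delta_{jk}, \tag{3}$$

where $\sqrt{\lambda_j}$ is the excitation frequency. The real functions $\phi_j$ are complete, modulo constants, in this inner product. They are eigenfunctions of $M=BA$, which by Eq. (2) is

$$M=\tfrac{h^2}{4}\Delta^2+h^2\frac{\nabla\psi}{\psi}\cdot\nabla\Delta+h^2\frac{\partial_i\partial_k\psi}{\psi}\,\partial_i\partial_k-n\Delta+\nabla V\cdot\nabla . \tag{4}$$

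Linear response predicts that the projection of $\rho-\rho_0$ on $\phi_j$ obeys

$$\ddot q_j^{\rm lin}+\lambda_jq_j^{\rm lin}=-\langle\nabla f\cdot\nabla\phi_j\rangle . \tag{5}$$

We measure amplitude by the excitation energy per atom. Setting $\Psi=\psi\Theta$, as in Ref. [12], this energy is

$$\mathcal E=\int\left[\tfrac{h^2}{2}\rho_0|\nabla\Theta|^2+\tfrac g2(\rho-\rho_0)^2\right].$$

Our assumptions are

$$\mathcal E(0)\le\epsilon^2,\qquad |\nabla f|\le\alpha(t)(1+|x|),\qquad \int_0^\infty\alpha\,dt\le\epsilon . \tag{6}$$

They include resonant shaking of any duration, followed by free oscillation. The true mode amplitude is

$$q_j(t)=\int_{y\le L}(\rho-\rho_0)\,\phi_j,\qquad L=\ln^2(1/\epsilon).$$

The cutoff lies far outside the cloud. It is needed because $\phi_j$ may grow faster than finite energy can control. Our results are as follows.

**(A)** *Given $\Lambda,\eta>0$, there are $C,\epsilon_0>0$, depending only on $\Lambda$, $\eta$ and $\kappa$, with the following property. For every $N_0a\ge0$, every solution satisfying (6) with $\epsilon\le\epsilon_0$, and every mode with $\lambda_j\le\Lambda$, there is a solution of Eq. (5) such that*

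$$|q_j(t)-q_j^{\rm lin}(t)|\le C\epsilon^{2-\eta}(1+t)\qquad\text{for all }t\ge0. \tag{7}$$

*If $\Psi(0)=\psi$, it is the solution with zero initial data.*

**(B)** *Let $\Psi(0)=\psi$, let $F$ be a polynomial of degree at most two, such as $x_i^2$, and let $c_j=\langle\nabla F\cdot\nabla\phi_j\rangle$. Then*

$$\int(\rho-\rho_0)F=\sum_jc_j\,q_j^{\rm lin}(t)+o(\epsilon)\qquad(\epsilon\to0),$$

*uniformly in $N_0a$, in the drive, and in $0\le t\le\epsilon^{-1+\eta}$.*

**(C)** *For $\kappa=(1,1,16/7)$, statement (B) fails on $0\le t\le t_0/\epsilon$ for every $t_0>0$. Hence the coefficient of $t$ in Eq. (7) cannot in general be replaced by $o(\epsilon^2)$.*

The proof of (A) has four steps. We derive an exact oscillator equation, estimate the ground state, bound the second derivatives of the modes, and combine the three. We use the notation

$$\delta=h^{2/3},\qquad X=y/\delta,\qquad \ell=\delta+|y|,\qquad \Omega=\{y<0\},\qquad y_\pm=\max(\pm y,0).$$

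The symbol $\lesssim$ denotes inequality up to a constant independent of $h$, $\epsilon$ and the solution. Local elliptic estimates are those of Ref. [13].

**First, we derive the exact equation.** For $\Phi\in C_c^\infty$, the continuity and momentum equations give

$$\frac{d^2}{dt^2}\int\rho\Phi=\int\left[h^2\Phi_{ik}\,{\rm Re}\,\partial_i\bar\Psi\partial_k\Psi-\tfrac{h^2}{4}\rho\Delta^2\Phi+\tfrac g2\rho^2\Delta\Phi-\rho\nabla(V+f)\cdot\nabla\Phi\right],$$

where $\Phi_{ik}=\partial_i\partial_k\Phi$. Substitute $\Psi=\psi\Theta$ and integrate by parts in the terms containing $\nabla|\Theta|^2$. The first term becomes

$$h^2\int\rho_0\Phi_{ik}\,{\rm Re}\,\partial_i\bar\Theta\partial_k\Theta-h^2\int\frac{\rho}{\psi}\left(\nabla\psi\cdot\nabla\Delta\Phi+\Phi_{ik}\,\partial_i\partial_k\psi\right).$$

Now use $\frac g2\rho^2=\frac g2(\rho-\rho_0)^2+n\rho-\frac g2\rho_0^2$, and subtract the same identity for the ground state. By Eq. (4),

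$$\frac{d^2}{dt^2}\int(\rho-\rho_0)\Phi+\int(\rho-\rho_0)M\Phi=-\int\rho\,\nabla f\cdot\nabla\Phi+\mathcal R, \tag{8}$$

$$\mathcal R=\int\left[h^2\rho_0\Phi_{ik}\,{\rm Re}\,\partial_i\bar\Theta\partial_k\Theta+\tfrac g2(\rho-\rho_0)^2\Delta\Phi\right],\qquad |\mathcal R|\le3\,\mathcal E\sup\|\nabla^2\Phi\| .$$

The entire nonlinearity is therefore bounded by the excitation energy. Related weighted identities are used for vortex motion in Ref. [14].

The energy stays small. Its rate of change is $-\int\mathbf j\cdot\nabla f$, where $|\mathbf j|\le h\sqrt\rho\,\psi|\nabla\Theta|$. Since $\int\rho V\le1+\mathcal E$, we have $|\dot{\mathcal E}|\lesssim\alpha\sqrt{\mathcal E(1+\mathcal E)}$. Thus $\mathcal E(t)\lesssim\epsilon^2$ for all $t$.

**Second, we estimate the ground state.** Let $h\le h_0$, with $h_0$ small; the remaining range is treated below. Estimates of the following kind are familiar [15], and we derive the ones we need. With $\gamma(X)=cX^{3/2}(1+\delta X)^{-1/2}$ and $c$ small,

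$$|U|\lesssim\delta^3/\ell^2\ \ (y\le0),\qquad n\asymp\ell\ \ (X\le1),\qquad n\lesssim\delta e^{-2\gamma(X)}\ \ (X\ge1). \tag{9}$$

To prove this, apply the comparison principle to the equation $-\frac{h^2}{2}\Delta u+(y+u^2)u=0$ for $u=\sqrt n$.

- Let $H(X)$ be smooth, positive and decreasing, equal to $\sqrt{-X}$ for $X\le-1$ and to $e^{-\gamma}$ for $X\ge1$. Then $K_1\sqrt\delta H$ is a supersolution if $X+K_1^2H^2\ge|\nabla V|^2H''/2H$. This holds for $X\ge1$ when $c$ is small, and elsewhere when $K_1$ is large. The upper bounds on $n$ follow.
- On a ball of radius $c|y|$ inside $\Omega$, a multiple of the first Dirichlet eigenfunction is a subsolution. At the center it gives $n\ge\frac34|y|-Ch^2/y^2$, so $n\ge|y|/2$ for large negative $X$. Harnack's inequality extends $n\gtrsim\ell$ up to $X=1$.
- The functions $u_\pm=(|y|\pm K_2\delta^3/y^2)^{1/2}$ satisfy $|\Delta u_\pm|\lesssim u_\pm/y^2$, uniformly in $K_2$, on $X\le-1$ and $X\le-(2K_2)^{1/3}$ respectively. For large $K_2$ they are a supersolution and a subsolution, and the previous bounds order their boundary values. This gives the estimate of $U$.

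In particular $g=\int n\asymp1$, $\langle1/\ell\rangle\lesssim1$, and $\rho_0\lesssim e^{-cX}$ outside $\Omega$.

Define a local length $r=\ell$ for $y\le0$ and $r=\delta(1+X)^{-1/2}$ for $y\ge0$. Then $|U|/h^2\lesssim r^{-2}$. Harnack's inequality and the gradient estimate on balls of radius $cr$, together with $0\le\nabla^2w\le\Delta w=|\nabla w|^2-2U/h^2$, give

$$|\nabla w|\lesssim r^{-1},\qquad |\nabla^2w|\lesssim r^{-2}. \tag{10}$$

For $X\ge-1$ the rescaled equation has bounded smooth coefficients, so $|\nabla^iw|\lesssim r^{-i}$ for every $i$.

We also need the drift $D=\nabla w\cdot\nabla V$. Since $w$ is convex and even in each coordinate, $D\ge x\cdot\nabla w\ge0$. For any fixed $X_1\ge0$,

$$D\gtrsim\delta^{-1}\sqrt{(1+X_+)(1+y_+)}\quad(X\ge-X_1),\qquad D=\frac{|\nabla V|^2}{2|y|}\left[1+O(|X|^{-3/2})\right]\quad(-\tfrac12\le y\le-\delta). \tag{11}$$

For the first bound, let $x'$ be the point on the ray through $x$ at which $X=-X_2$. If $X_2$ is a large enough constant, Eq. (9) gives $w(x)-w(x')\ge1+\gamma(X_+)$. Convexity then gives $x\cdot\nabla w\ge(1+y)[1+\gamma(X_+)]/[\delta(X+X_2)]$, as required. For the second, interpolate between $|U|\lesssim\delta^3/\ell^2$ and $|\nabla^2U|\lesssim1/\ell$ to obtain $|\nabla U|\lesssim|X|^{-3/2}$. Then use $\nabla w=(\nabla V-\nabla U)/2n$.

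**Third, we bound the modes.** Stringari's operator $M_0=\nabla\cdot(y\nabla)$ is symmetric and nonnegative on polynomials in $L^2(\Omega)$, and it does not raise their degree. It therefore has a complete orthogonal set of polynomial eigenfunctions. The eigenvalues tend to infinity because the norm $\int_\Omega(|y||\nabla P|^2+P^2)$ is compactly embedded in $L^2(\Omega)$. Let $\mathcal P$ be the finite-dimensional span of the eigenfunctions with eigenvalue at most $\Lambda+1$, with the $L^2(\Omega)$ norm. Equations (4), (9) and (10) show that, for $P\in\mathcal P$ and some $k_0$,

$$|(M-M_0)P|\lesssim\|P\|\times\begin{cases}\delta^3/\ell^2,&y\le0,\\ \ell\,(1+y)^{k_0},&y\ge0.\end{cases} \tag{12}$$

Fix $0<\nu<1/10$ and put $b=\delta^{2-\nu}$. We claim that every mode with $\lambda\le\Lambda$ has $\lambda\gtrsim1$ and can be written as $\phi=P+e$, with $P\in\mathcal P$ and, for some $k$,

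$$\begin{gathered}\|P\|\lesssim1,\qquad \|(M_0-\lambda)P\|\lesssim b,\qquad |e|\lesssim(b+y_+^2)(1+y_+)^k,\\ |\nabla^ie|\lesssim\delta^{2-i-3\nu}(1+X_+)^k .\end{gathered} \tag{13}$$

The last bound holds everywhere for $i=1,2$, and on $X\ge0$ for $i=3,4$. Convergence to the hydrodynamic modes was analyzed formally in Ref. [16] and, for the one-dimensional spectrum, rigorously in Ref. [17]. What matters here is pointwise control of $\nabla^2\phi$ across the surface.

The claim rests on two positive comparison functions $S(y)$ and $Z(y)$. On a function of $y$, the operator $A$ acts as $AG=(D-\frac12\Delta V)G'-\frac12|\nabla V|^2G''$. Let $Y=1+y/2$ and define

$$S=s(X)Y^k,\qquad s(X)=\begin{cases}[1-X/((2-\nu)X_0)]^{\nu-2},&X\le0,\\ [1+2X/(3X_0)]^{3/2},&X\ge0.\end{cases}$$

This function is $C^{1,1}$ and increasing. Both $S'/S$ and $|S''|/S'$ are at most $C(1/\delta X_0+k/Y)$. Choose $X_0$ large, independently of $k$, and let $h$ be small.

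For $y\le0$, the bounds $D\ge0$ and $n\gtrsim\delta$ give $h^2AS\ge-nS$, so $BS\ge nS$. For $y\ge0$, Eq. (11) makes the drift term dominant, so $BS\ge\frac12h^2DS'$. Hence, with $c$ independent of $k$,

$$BS\ge cW,\qquad W=\begin{cases}2^{-k}\,b\,\ell^{\nu-1},&y\le0,\\ \ell\,Y^{k+1/2},&y\ge0.\end{cases} \tag{14}$$

Next, for a small $d>0$, set $Z=bd^\nu$ on $y\le-d$. On the collar $y>-d$, set

$$Z'=K\delta\,\zeta(X)\,Y^{k-1/2},\qquad \zeta=\begin{cases}(|X|/X_1)^{\nu-1},&X\le-X_1,\\ 1,&-X_1\le X\le X_0,\\ X/X_0,&X\ge X_0.\end{cases}$$

In the part of the collar with $X\le-X_1$, Eq. (11) gives

$$\frac{AZ}{Z'}=\frac{|\nabla V|^2}{2|y|}\left[\nu+O(X_1^{-3/2})\right]-O(k)\ge\frac{c\nu}{|y|},$$

provided $X_1$ is large and $d$ is small. For $X\ge-X_1$ the drift again dominates, and $AZ\ge\frac12DZ'$. In both regions $AZ\ge cKS$, so $AZ\ge S$ for a $K$ independent of $k$ and $d$.

Integration gives $Z\le Cbd^\nu$ for $y\le0$ and $Z\le Cbd^\nu+CW/k$ for $y\ge0$, with $C$ independent of $k$ and $d$. We choose $k\ge k_0$ large, then $d$ small, then $h_0$ small. With Eq. (14), this yields

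$$AZ\ge S\ \ (y>-d),\qquad BS\ge4\Lambda Z\ \ \text{everywhere},\qquad Z\lesssim(b+y_+^2)Y^k. \tag{15}$$

Now shift $\phi$ by a constant so that $\int_\Omega\phi=0$. Then $M\phi=\lambda\phi+c_0$ for a constant $c_0$. Let $P$ be the $L^2(\Omega)$ projection of $\phi$ on $\mathcal P$, and let $e=\phi-P$. We obtain

$$Ae=\sigma_e,\qquad B\sigma_e=\lambda e+Q,\qquad Q=\tilde P-(M-M_0)P,\qquad \tilde P=(\lambda-M_0)P+c_0 .$$

Put $J=\|\tilde P\|+\sup_{y\le-d}|e|$ and $I=\|P\|+J/b$. For large $k$, Eq. (12) gives $|Q|\lesssim IW$. We show that

$$|e|\lesssim IZ,\qquad |\sigma_e|\lesssim IS. \tag{16}$$

Take $C$ large and set $p_1=(\pm e-CIZ)_+$ and $p_2=(\pm\sigma_e-CIS)_+$. Both have finite weighted $H^1$ norm, and $p_1$ vanishes on $y\le-d$. Testing the two equations with $p_1$ and $p_2$ gives

$$\langle p_1Ap_1\rangle\le\langle p_1p_2\rangle,\qquad \langle p_2Bp_2\rangle\le\Lambda\langle p_1p_2\rangle .$$

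The inequality $\langle pAp\rangle\ge\langle p^2AG/G\rangle$ holds for every $G>0$. With Eq. (15), it bounds the two left sides below by $\langle p_1^2S/Z\rangle$ and $4\Lambda\langle p_2^2Z/S\rangle$. The Cauchy–Schwarz inequality then gives $\langle p_1p_2\rangle^2\le\frac14\langle p_1p_2\rangle^2$. Thus $p_1=p_2=0$, which proves Eq. (16).

We next show that $J\lesssim b\|P\|$ for small $h$. Otherwise there is a sequence $h\to0$, normalized by $J=1$, along which $b\|P\|\to0$. In $\Omega$, Eq. (16) gives $|e|\lesssim1$ and $|\sigma_e|\lesssim\ell^{\nu-2}$. By interior estimates for $Ae=\sigma_e$, a subsequence has $e\to e_\infty$ locally uniformly, $\tilde P\to\tilde P_\infty$ and $\lambda\to\lambda_\infty$.

Since $h^2A\sigma_e\to0$ in distributions on $\Omega$, the second equation gives $2n\sigma_e\rightharpoonup\lambda_\infty e_\infty+\tilde P_\infty$ there. For any polynomial $P'$, symmetry of $A$ gives

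$$\int2n\sigma_eP'=-\int e\,\nabla\cdot(n\nabla P').$$

We may pass to the limit in this identity. In $\Omega$ we have $n|\sigma_e|\lesssim|y|^{\nu-1}$, which is integrable. Also $n\to-y$ and $\nabla n\to-\nabla V$ boundedly. The exterior contributes $O(\delta^\nu)$, by Eqs. (9), (10) and (16). Therefore

$$\int_\Omega(\lambda_\infty e_\infty+\tilde P_\infty)P'=\int_\Omega e_\infty M_0P' .$$

Because $e_\infty\perp\mathcal P$, taking $P'\in\mathcal P$ gives $\tilde P_\infty=0$. Taking the remaining eigenpolynomials gives $e_\infty=0$. This contradicts $J=1$.

Thus $I\lesssim\|P\|$. The two terms of $\tilde P$ are orthogonal, so each is $O(b\|P\|)$. Since $P$ is nonzero and has mean zero, $\lambda$ lies within $O(b)$ of a positive eigenvalue of $M_0$. Hence $\lambda\gtrsim1$. The constant $c_0/\lambda$ that we removed is $O(b\|P\|)$ and can be restored to $e$.

The derivative bounds follow from local estimates. We omit the common factor $\|P\|$.

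For $X\le-1$, apply the gradient estimate to $Ae=\sigma_e$ on a ball of radius $c\ell$. Since $|e|\lesssim b$ and $|\sigma_e|\lesssim b/\ell^2$, it gives $|\nabla e|\lesssim b/\ell$. The equation for $\sigma_e$, on balls of radius $ch/\sqrt\ell$, gives $|\nabla\sigma_e|\lesssim(b/\ell^2)\sqrt\ell/h$. The $C^\nu$ norm of $\sigma_e$, scaled to the ball of radius $c\ell$, is therefore $\lesssim b\ell^{-2}h^{-\nu}$. Schauder's estimate yields $|\nabla^2e|\lesssim\delta^{-3\nu}$.

For $X\ge-1$, rescale $(M-\lambda)e=Q$ to a ball of radius $cr$ and multiply by $r^4/h^2$. The equation becomes uniformly elliptic with bounded smooth coefficients. Its right side and the derivatives of that side are $\lesssim\delta^2(1+X_+)^k$. Hence $|\nabla^ie|\lesssim br^{-i}(1+X_+)^{k+2}$.

Finally, $\langle|\nabla e|^2\rangle=o(\|P\|^2)$, so the normalization (3) gives $\|P\|\lesssim1$. After enlarging $k$, this proves Eq. (13) for $h\le h_0$.

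For $h\ge h_0$, the parameter $N_0a$ lies in a compact interval, on which the ground state varies continuously. Consequently $L_-$ has a uniform spectral gap, and $\psi$ is locally bounded above and below. Comparison outside a fixed ball gives $\psi\lesssim e^{-cV}$. The derivative bounds on $w$ hold with $r=(1+|x|)^{-1}$, and convexity gives $D\ge w(x)-w(0)\ge cV-C$.

The gap and $\langle\sigma B\sigma\rangle=\lambda/2$ give $\lambda\gtrsim1$ and $\langle\sigma^2\rangle\lesssim1$. Together with $\lambda\langle\phi\rangle=2\langle n\sigma\rangle$, the gap also gives $\langle\phi^2\rangle\lesssim1$. Thus $\phi$ and $\sigma$ are bounded on any fixed ball. Outside a large ball, $Z=S=V^k$ satisfies $AZ\ge S$ and $BS\ge4\Lambda Z$ when $k$ is large. The proof of Eq. (16) then gives $|\phi|\lesssim(1+V)^k$. Local estimates give Eq. (13) with $P=0$, since $\delta\asymp1$.

**Fourth, we combine these estimates.** Put $z=|\Psi|-\psi$. Since $L_-\psi=0$ and $(\rho-\rho_0)^2\ge\rho_0z^2$,

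$$\mathcal E\ge\int zL_-z+\tfrac12\int nz^2\gtrsim\int\ell z^2 . \tag{17}$$

For $h\le h_0$, the last step uses $L_-\ge\theta U$ with small $\theta>0$ and Eq. (9). For $h\ge h_0$, it uses the gap and $L_-\ge V-1$. The gap controls all of $z$ because conservation of mass gives $\int\psi z=-\frac12\int z^2$ with $\int z^2\le2$.

As $\rho-\rho_0=2\psi z+z^2$, every function $G$ satisfies

$$\left|\int(\rho-\rho_0)G\right|\lesssim\epsilon\,\langle G^2/\ell\rangle^{1/2}+\epsilon^2\sup\frac{|G|}{\ell}. \tag{18}$$

We also have

$$\int(1+V)z^2\lesssim\epsilon^{4/3},\qquad \int(1+V)|\rho-\rho_0|\lesssim\epsilon. \tag{19}$$

For $h\le h_0$, the first bound uses $z^2\le|\rho-\rho_0|$ and $\|\rho-\rho_0\|_2\lesssim\epsilon$ on $|y|\le\epsilon^{2/3}$, and Eq. (17) elsewhere. For $h\ge h_0$ it follows from Eq. (17) alone. The second bound follows from the first and from Eq. (17).

Let $\chi$ be a smooth cutoff, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. In Eq. (8) we take

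$$\Phi=\begin{cases}\chi(y/L)\,[P+\chi(X/L)\,e],&\epsilon<\delta,\\ \chi(y/L)\,P,&\epsilon\ge\delta.\end{cases}$$

Write $\preceq$ for $\lesssim$ up to a factor $\epsilon^{-3\nu}$ and a fixed power of $L$. Equation (13) gives $|\nabla\Phi|+|\nabla^2\Phi|\preceq1$. Thus $|\mathcal R|\preceq\epsilon^2$.

Let $G$ be either $(M-\lambda)\Phi$ or $\phi\,1_{y\le L}-\Phi$. Equations (4), (10), (12) and (13) give $|G|\preceq\delta+y_+$. The derivatives of $\chi(X/L)e$ respect this bound, since each term of $M$ contributes $\preceq\delta$. There are two cases.

- If $\epsilon<\delta$, then $G$ vanishes for $X\le L$. The tail $\rho_0\lesssim e^{-cX}$ makes $\langle G^2/\ell\rangle$ smaller than any power of $\epsilon$.
- If $\epsilon\ge\delta$, then $\langle G^2/\ell\rangle^{1/2}\preceq\delta\le\epsilon$.

In either case Eq. (18) gives $|\int(\rho-\rho_0)G|\preceq\epsilon^2$. The same two cases give $\langle(1+|x|)|\nabla(\Phi-\phi)|\rangle\preceq\epsilon$. With Eq. (19), the drive term in Eq. (8) therefore differs from $-\langle\nabla f\cdot\nabla\phi\rangle$ by $\preceq\epsilon\alpha(t)$.

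It follows that $\int(\rho-\rho_0)\Phi$ solves Eq. (5) with an error $\preceq\epsilon^2+\epsilon\alpha(t)$, and that it differs from $q_j$ by $\preceq\epsilon^2$. Choose $q_j^{\rm lin}$ to have the same initial value and derivative as $\int(\rho-\rho_0)\Phi$. Both vanish if $\Psi(0)=\psi$. Duhamel's formula and $\lambda\gtrsim1$ give Eq. (7), on taking $\nu<\eta/4$. This proves (A).

**To prove (B),** split the modes at $\lambda_j=\Lambda$. The number of low modes is bounded uniformly in $N_0a$. Indeed, their gradients are orthonormal, and Eq. (13) places them near a bounded finite-dimensional set when $h\le h_0$ and in a precompact set when $h\ge h_0$. By (A), with $\eta/2$ in place of $\eta$, the low modes contribute an error $o(\epsilon)$. Since $\sum c_j^2\lesssim1$, Bessel's inequality bounds the high part of the linear prediction by $C\epsilon/\sqrt\Lambda$.

It remains to treat $G=F-\sum_{\lambda_j\le\Lambda}c_j\phi_j$. By Eq. (19) and the decay of $\psi$,

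$$\int(\rho-\rho_0)F-\sum_{\lambda_j\le\Lambda}c_jq_j=2\int\psi zG+o(\epsilon).$$

Let $\tau=\sum_{\lambda_j>\Lambda}c_j\sigma_j/\lambda_j$. Equation (3) gives $\langle\tau B\tau\rangle\le C/\Lambda$ and $G=B\tau+c'$. The constant $c'=\langle G\rangle-2\langle n\tau\rangle$ is bounded for fixed $\Lambda$. Equation (17) gives $\langle(z/\psi)B(z/\psi)\rangle\le4\mathcal E$. Using $\int\psi z=-\frac12\int z^2$, we find

$$\left|\int\psi zG\right|\le C\epsilon/\sqrt\Lambda+o(\epsilon),$$

with $C$ independent of $\Lambda$. Letting $\epsilon\to0$ and then $\Lambda\to\infty$ proves (B).

**To prove (C),** we compare with the hydrodynamic limit, using the resonance identified in Ref. [6]. Take $f=\frac12\sum f_ix_i^2$ with $f_1=-f_2=\epsilon p(t)$ and $f_3=0$. Here $p\ge0$ is a smooth pulse of unit area supported in $[0,1]$. By the symmetry $x_1\leftrightarrow x_2$, the linear response of $F=x_3^2$ vanishes identically.

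Let $\xi_i$ solve the scaling equations [18]

$$\ddot\xi_i+(\kappa_i+f_i)\xi_i=\frac{\kappa_i}{\xi_i\Pi},\qquad \Pi=\xi_1\xi_2\xi_3,\qquad \xi_i(0)=1,\quad \dot\xi_i(0)=0 .$$

Write $\Psi=\Pi^{-1/2}\tilde\Psi(x_i/\xi_i,t)\exp(i\sum\dot\xi_ix_i^2/2h\xi_i)$. Up to a global phase, $\tilde\Psi$ evolves under the Hamiltonian

$$\tilde{\mathcal E}=\frac{h^2}{2}\sum_i\frac{\|\partial_i\tilde\Psi\|_2^2}{\xi_i^2}+\frac1\Pi\int\left[y_+|\tilde\Psi|^2+\frac{(g|\tilde\Psi|^2-y_-)^2}{2g}\right].$$

All terms are nonnegative, and time enters only through their prefactors. Hence $d\tilde{\mathcal E}/dt\le C\tilde{\mathcal E}$ on bounded time intervals. Equations (9) and (10) give $\tilde{\mathcal E}(0)\to0$ as $h\to0$. At fixed $\epsilon$ and $t$, therefore, $\int(\rho-\rho_0)x_3^2$ tends to a fixed positive multiple of $\xi_3^2-1$.

For $\kappa=(1,1,16/7)$, the linearized scaling equations have modes $(1,-1,0)$, $(1,1,4)$ and $(1,1,-8/7)$, with squared frequencies $2$, $8$ and $20/7$. Call their coordinates $\beta_2$, $\beta_+$ and $\beta_-$. The pulse leaves $\beta_2$ with amplitude $\asymp\epsilon$ and the other two with amplitude $O(\epsilon^2)$.

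The quadratic force produced by $\beta_2$ is $\beta_2^2(2\kappa_1,2\kappa_2,\kappa_3)$. Projecting it with weights $1/\kappa_i$ gives

$$\ddot\beta_++8\beta_+=\tfrac89\beta_2^2+\cdots,$$

where the omitted terms are cubic, or quadratic and contain $\beta_\pm$. The second harmonic of $\beta_2$ is exactly resonant with $\beta_+$, and there is no other three-wave resonance. By the first-order averaging theorem [19], for small fixed $t_0$ the amplitude of $\beta_+$ reaches at least $ct_0\epsilon$ by time $t_0/\epsilon$, while $\beta_-=O(\epsilon^2)$. The axial width then differs from its linear prediction by an amount of order $\epsilon$, so (B) fails on this interval. If the coefficient of $t$ in Eq. (7) were $o(\epsilon^2)$, the proof of (B) would extend to that interval. This proves (C).

In conclusion, the frequencies defined in Ref. [2] at infinitesimal amplitude govern the full GP dynamics for almost $1/\epsilon$ periods, whatever the number of atoms. For a mode excited to amplitude of order $\epsilon$, any frequency shift or damping rate on this time scale is at most $O(\epsilon^{1-\eta})$. The same linear theory predicts the widths of the cloud, which are the quantities that experiments record. Our constants are not explicit, so the bound does not decide the origin of the few-percent differences reported in Ref. [2]. Thermal and quantum corrections lie outside Eq. (1) and are not addressed.
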